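\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}

\title{Distances and commute times on minimal spanning trees of scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the typical distance in the minimal spanning tree of a configuration model with $n$ vertices, i.i.d.\ edge weights and degree exponent $\tau>2$. It is of order $n^{1/3}$ when $\tau>4$ and of order $n^{(\tau-3)/(\tau-1)}$ when $\tau\in(3,4)$, as Braunstein, Buldyrev, Cohen, Havlin and Stanley predicted in 2003. Their prediction of $(\log n)^{\tau-1}$ for $\tau\in(2,3)$ fails. In the configuration model the distance is asymptotic to an explicit multiple of $\log n$, whereas in the Chung-Lu graph, which has no multiple edges, it is at least of order $(\log n)^3$. We also treat the boundary cases $\tau=3,4$, and deduce the commute time of the simple random walk on the tree. The main tools are generating function estimates for Galton-Watson trees with infinite variance that hold uniformly across scales.
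\end{abstract}

\section{Introduction}

Our subject is the minimal spanning tree of a random graph with heavy-tailed degrees, and we begin by defining the model. Let $D$ be a random variable with values in $\{1,2,\dots\}$ such that $\EE(D(D-2))\in(0,\infty]$. We suppose either that
\[\PP(D\geq k)\sim c\,k^{1-\tau}\]
for some $c>0$ and $\tau\in(2,4]$, or that $\EE(D^3)<\infty$, a case to which we refer as $\tau>4$. The configuration model $G_n$ is the multigraph obtained by giving the vertices $1,\dots,n$ independent numbers $D_1,\dots,D_n$ of half-edges, each distributed as $D$, and pairing the half-edges uniformly at random. (If their total is odd, an extra vertex of degree one is added.) With high probability, meaning with probability tending to one, $G_n$ has a giant component of $(\zeta+o(1))n$ vertices for a constant $\zeta>0$, and its other components have $o(n)$ vertices \cite{BR}.

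Give the edges independent labels that are uniform on $[0,1]$, and let $\mathcal{M}_n$ consist of the spanning tree of least total label in each component. Any other continuous label distribution would produce the same forest. For independent uniform vertices $u$ and $v$, let $H_n$ be the number of edges on the path $[u,v]$ that joins them in $\mathcal{M}_n$. We write $\PP$ for the underlying probability measure, and $\mathbb{P}$ for $\PP$ conditioned on $u$ and $v$ lying in the same component.

In the physics literature $[u,v]$ is known as the optimal path under strong disorder. Braunstein, Buldyrev, Cohen, Havlin and Stanley \cite{BBCHS} predicted that on scale-free graphs its length is of order
\begin{equation}\label{pred}
n^{1/3}\quad(\tau>4),\qquad n^{\frac{\tau-3}{\tau-1}}\quad(3<\tau<4),\qquad(\log n)^{\tau-1}\quad(2<\tau<3),
\end{equation}
the last of these on the basis of simulations. For the complete graph, the order $n^{1/3}$ was proved in \cite{ABR}, and a scaling limit in \cite{ABGM}. The latter result was extended to random 3-regular graphs in \cite{AS}. For inhomogeneous random graphs with independent edges, the finite third moment case was studied in \cite{Saf}, and Bhamidi and Sen \cite{BS} obtained a scaling limit when $\tau\in(3,4)$. Their paper is the closest predecessor of this one. Its conclusion is stronger than ours in that range, but its model is tied to the multiplicative coalescent. Invasion percolation on power-law trees, which is the local version of the problem, was analysed in \cite{GH}. As far as we know, (\ref{pred}) has not been established for configuration models with power-law degrees, and the order of $H_n$ has not been found for any model with $\tau\leq 3$.

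In this article we find the order of $H_n$ for every $\tau>2$. The results are expressed in terms of
\[h(n):=\begin{cases}
\frac{2(\tau-2)}{(\tau-1)(3-\tau)}\log n,&2<\tau<3,\\
\frac14(\log n)^2,&\tau=3,\\
n^{(\tau-3)/(\tau-1)},&3<\tau<4,\\
n^{1/3}(\log n)^{-2/3},&\tau=4,\\
n^{1/3},&\tau>4.
\end{cases}\]
The first confirms the two polynomial predictions at (\ref{pred}). It is proved, with the next two results, in Section \ref{proofs}.

\begin{thm}\label{poly} If $\tau>3$, then
\[\lim_{\lambda\to\infty}\liminf_{n\to\infty}\mathbb{P}\left(\lambda^{-1}h(n)\leq H_n\leq\lambda h(n)\right)=1.\]
The same is true when $G_n$ is conditioned to be simple.
\end{thm}

When the degrees have infinite variance, a diverging number of scales contribute to the path, and we obtain a law of large numbers. Since $\tau-1>1$, it contradicts the third prediction.

\begin{thm}\label{log} If $\tau\in(2,3]$, then $H_n/h(n)\to1$ in $\mathbb{P}$-probability.
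\end{thm}

On a tree, distance is effective resistance, and so these theorems also describe the simple random walk on $\mathcal{M}_n$. Let $\mathcal{C}_n$ be the expected time, given $\mathcal{M}_n$, $u$ and $v$, that the walk takes to travel from $u$ to $v$ and back.

\begin{cor}\label{walk} Under $\mathbb{P}$, the ratio $\mathcal{C}_n/(nh(n))$ converges in probability to $2\zeta$ if $\tau\leq3$, and is tight in $(0,\infty)$ if $\tau>3$.
\end{cor}

It is instructive to compare this with the work of Croydon and Kumagai \cite{CK}, who showed that a critical Galton-Watson tree of stable index $\beta\in(1,2]$, conditioned to survive, has spectral dimension $d_s=2\beta/(2\beta-1)$. Our commute time is of order $n^{2/d_s}$ for the index $\beta=(\tau-1)/2$ when $\tau\in(3,4)$, and for $\beta=3/2$ when $\tau>4$. The second value gives $d_s=3/2$, which is the spectral dimension found in \cite{NT} for the local limit of the minimal spanning tree of the complete graph.

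The method also has a point in common with \cite{CK}. The branching process that approximates $G_n$ has infinite offspring variance when $\tau\leq4$, and infinite mean when $\tau\leq3$, so moment estimates are of little use. As in \cite{CK}, we replace them by generating function bounds that are uniform in the scale. We then decompose the tree along its backbone. This is done in Section \ref{bpe}. In Section \ref{expl} the bounds are transferred to Prim's algorithm on $G_n$, well beyond the time at which cycles appear. The idea of following the tree through a sequence of percolation levels comes from \cite{ABR}. Our lower bounds rest on an exchange argument for half-edges, Lemma \ref{exit}.

For $\tau\in(2,3)$, percolation on a scale-free graph is sensitive to whether multiple edges are allowed \cite{BDH,DHL}, and one might hope that the third prediction is restored when they are not. In Section \ref{simple} we show that this is not so for the Chung-Lu graph, in which distinct $i,j\in\{1,\dots,n\}$ are joined independently with probability
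\[\kappa_{ij}:=\min\{1,w_iw_j/n\},\qquad w_i:=(n/i)^{1/(\tau-1)}.\]

\begin{thm}\label{cl} For the Chung-Lu graph with $\tau\in(2,3)$, there exists a constant $c>0$ such that $\mathbb{P}(H_n\geq c(\log n)^3)\to1$.
\end{thm}

Thus $(\log n)^{\tau-1}$ is too large for one model and too small for the other. We do not determine the true order for the Chung-Lu graph, nor do we treat the configuration model with its multiple edges erased.

\section{Branching process estimates}\label{bpe}

We write $c,C$ for positive constants that depend only on the model and may change from line to line. An edge is $p$-\emph{open} if its label is at most $p$. Prim's algorithm grows a tree from a root by repeatedly adding the edge of least label that leaves the current tree. In a finite graph it produces the minimal spanning tree of the component of the root. We often use the following consequence of the definition.
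\begin{itemize}
\item[(P)] Once an edge that is not $p$-open has been added, every vertex added before the next such edge is joined to the new endpoint of that edge by a descending $p$-open path.
\end{itemize}

Let $\mu:=\EE D$, and let $\xi$ have the law $\PP(\xi=k)=(k+1)\PP(D=k+1)/\mu$. Then $\EE\xi\in(1,\infty]$, and $\PP(\xi\geq k)\sim ck^{2-\tau}$ if $\tau\leq4$. For $s\in(0,1]$, set
\[\phi(s):=1-\EE\left((1-s)^\xi\right),\quad\psi(s):=\phi(s)-s\phi'(s),\quad\gamma(s):=\frac{\psi(s)}{\phi(s)},\quad p(s):=\frac{s}{\phi(s)}.\]
Thus $\phi(s)$ and $\psi(s)$ are the probabilities of at least one and at least two successes in $\xi$ trials with success probability $s$. Summing over the position of the relevant success gives
\begin{equation}\label{series}
\frac{\phi(s)}{s}=\sum_{k\geq1}\PP(\xi\geq k)(1-s)^{k-1},\qquad\frac{\psi(s)}{s^2}=\sum_{k\geq2}(k-1)\PP(\xi\geq k)(1-s)^{k-2}.
\end{equation}
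In particular, $\psi$ is increasing, $\psi(s)/s^2$ is non-increasing, $\EE((1\wedge s\xi)^2)\leq C\psi(s)$, and
\begin{equation}\label{deriv}
\left(\frac{\phi(s)}{s}\right)'=-\frac{\psi(s)}{s^2},\qquad(\log p(s))'=\frac{\gamma(s)}{s}.
\end{equation}

Applying the Abelian theorem for power series \cite{BGT} to (\ref{series}), we find that $\psi$ is regularly varying at $0$ with index $\alpha:=\min\{\tau-2,2\}$. More precisely, $\psi(s)\asymp s^\alpha$, except that $\psi(s)\asymp s^2\log(2/s)$ when $\tau=4$. As $s\to0$, we also have $\gamma(s)\to3-\tau$ if $\tau<3$, and $\gamma(s)\sim1/\log(1/s)$ if $\tau=3$. If $\tau>3$, then $\phi(s)\asymp s$ and $\gamma$ is regularly varying with index $\alpha-1>0$. Hence, for $0<s\leq x\leq1$,
\begin{equation}\label{potter}
\gamma(x)\geq c\gamma(s)\quad\mbox{in all cases},\qquad\gamma(x)\geq c(x/s)^c\gamma(s)\quad\mbox{if }\tau>3.
\end{equation}
The scale at which the finite size of $G_n$ is felt is the solution $s_n$ of
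\[ns_n\psi(s_n)=1.\]
Note that $s_n\asymp n^{-1/(\tau-1)}$ if $\tau<4$, and that
\begin{equation}\label{hn}
h(n)\asymp ns_n^2\asymp\frac{1}{\gamma(s_n)}\quad\mbox{if }\tau>3,\qquad h(n)\asymp\frac{\log n}{\gamma(s_n)}\quad\mbox{if }\tau\leq3.
\end{equation}

Let $\mathcal{T}$ be a Galton-Watson tree with offspring distribution $\xi$, root $\rho$ and independent uniform edge labels. Let $W(x)$ be the least $p$ for which an infinite $p$-open path descends from $x$, with $W(x)=\infty$ if there is none. The function $p(s)$ increases from $p_c:=1/\EE\xi$ at $s=0$ to the value $1$ at some $s_*\in(0,1]$. For $s\in(0,s_*]$, the survival equation $\theta=\phi(p(s)\theta)$ has the unique positive solution $\theta=\phi(s)$, and so
\[\PP(W(\rho)\leq p(s))=\phi(s).\]

Our first estimate says how many generations are needed before the probability of reaching that height is comparable with the probability of survival. It is a near-critical counterpart of the estimate of Slack \cite{Slack} on which \cite{CK} is built. Put $R(s):=\lceil C_0/\gamma(s)\rceil$ if $\tau>3$, and $R(s):=\lceil C_0\log\log(16/s)/\gamma(s)\rceil$ if $\tau\leq3$.

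\begin{lem}\label{height} The constant $C_0$ can be chosen so that, for every $s\in(0,s_*]$, a $p(s)$-open path of length $R(s)$ descends from $\rho$ with probability at most $2\phi(s)$.
\end{lem}
\begin{proof} Write the probability for length $j$ as $y_j/p(s)$. Then $y_0=p(s)$, $y_j\geq s$, and $y_{j+1}=p(s)\phi(y_j)$. By (\ref{deriv}),
\[\log\frac{y_j}{y_{j+1}}=\log\frac{p(y_j)}{p(s)}=\int_s^{y_j}\frac{\gamma(x)}{x}dx.\]
We need $y_{R(s)}\leq2s$. If $\tau>3$, the sequence spends at most $C/\gamma(2^is)$ steps in $[2^is,2^{i+1}s)$ for each $i\geq1$, and by (\ref{potter}) these bounds sum to at most $C/\gamma(s)$. If $\tau\leq3$, then (\ref{potter}) gives $\log(y_{j+1}/s)\leq(1-c\gamma(s))\log(y_j/s)$, which also suffices.
\end{proof}

When $p_c>0$, we will need a bound on the size of a critical cluster.

\begin{lem}\label{size} Suppose $\tau>3$, and let $Z$ be the number of vertices joined to $\rho$ by $p_c$-open paths. Then $\EE(1\wedge\psi(s)Z)\leq2s/p_c$ for every $s\in(0,1]$.
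\end{lem}
\begin{proof} Let $y:=1-\EE(e^{-\psi(s)Z})$ and $x:=p_cy$. The branching property gives $y\leq\psi(s)+\phi(x)$. On the other hand, by (\ref{deriv}),
\[y-\phi(x)=x\int_0^x\frac{\psi(z)}{z^2}dz\geq\psi(x).\]
Hence $x\leq s$, and it remains to note that $1\wedge z\leq2(1-e^{-z})$.
\end{proof}

We now run Prim's algorithm from $\rho$. In the next two results the root is given $D$ children rather than $\xi$, as is appropriate for a uniform vertex of $G_n$.

\begin{lem}\label{late} Let $s\in(0,s_*]$ and $k\geq1$. With probability at least $1-e^{-k\psi(s)/4}$, either the algorithm ends in fewer than $k$ steps, or it runs for ever and every edge added after step $k$ is $p(s)$-open.
\end{lem}
\begin{proof} Integrating the first identity at (\ref{deriv}) over $[s/2,s]$ yields
\begin{equation}\label{gain}
\phi(s/2)-\tfrac12\phi(s)\geq\tfrac14\psi(s).
\end{equation}
Let $\eta_i$ be the number of $p(s)$-open edges from the $i$th added vertex to its children, and let $S_j:=\sum_{i\leq j}(\eta_i-1)$. With $\theta:=\phi(s)/2$, we have
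\[\EE\left((1-\theta)^{\eta_i-1}\right)=\frac{1-\phi(s/2)}{1-\theta}\leq1-\tfrac14\psi(s),\]
so that $(1-\theta)^{S_j}e^{j\psi(s)/4}$ is a supermartingale. After $j$ steps, at least $S_j$ edges leaving the current tree are $p(s)$-open. The conclusion can therefore fail only if $S_j\leq0$ for some $j\geq k$, and the maximal inequality completes the proof.
\end{proof}

On the event that $\mathcal{T}$ is infinite, let $B(s)$ be the depth of the first added vertex $x$ with $W(x)\leq p(s)$. By Lemma \ref{late} and (P), this vertex exists, and is the new endpoint of the last added edge that is not $p(s)$-open (or the root, if there is no such edge). The compound Poisson law derived below is a form of the decomposition of the backbone into ponds \cite{AGK,AGHS,GH}.

\begin{propn}\label{backbone} Let $b(s):=\frac{\tau-2}{3-\tau}\log(1/s)$ if $\tau<3$, and $b(s):=\frac12(\log(1/s))^2$ if $\tau=3$. Conditionally on $\mathcal{T}$ being infinite, $B(s)/b(s)\to1$ in probability as $s\to0$.
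\end{propn}
\begin{proof} Suppose first that the root has $\xi$ children. For a child $y$ of $\rho$, let $Y_y$ be the maximum of $W(y)$ and the label of the edge $\rho y$. Then $W(\rho)=\min_yY_y$, and $\PP(Y_y\leq p(x))=x$ for $x\leq s_*$. The algorithm only adds edges that are $W(\rho)$-open. Consequently, if $p(s)<W(\rho)<\infty$, the vertex defining $B(s)$ lies in the subtree of the almost surely unique minimising child $y$. Within that subtree, vertices are added in the order given by the algorithm started from $y$. Thus $B(s)=1+B_y(s)$, where $B_y$ refers to that subtree.

Fix $z\in(0,1)$, and let $F(x):=\EE(z^{B(s)};W(\rho)\leq p(x))$ for $x\in[s,s_*]$. This function is Lipschitz, and $F(s)=\phi(s)$. For a given child, $\EE(z^{B_y(s)};Y_y\leq p(x))=p(x)F(x)$. Since $\EE(\xi(1-x)^{\xi-1})=\phi'(x)$, decomposing according to the minimising child gives $F'=z\phi'(pF)'$ almost everywhere. Using $p\phi'=1-\gamma$ and (\ref{deriv}), this reads
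\[\frac{F'(x)}{F(x)}=\frac{1-\gamma(x)}{x}\cdot\frac{z\gamma(x)}{1-z(1-\gamma(x))}.\]
As $\phi'(x)/\phi(x)=(1-\gamma(x))/x$, we obtain
\[\EE\left(z^{B(s)}\,\middle|\,\mathcal{T}\mbox{ infinite}\right)=\exp\left\{\int_s^{s_*}\frac{1-\gamma(x)}{x}\left(\frac{z\gamma(x)}{1-z(1-\gamma(x))}-1\right)dx\right\}.\]
This is the generating function of a Poisson sum of geometric random variables. Its mean is
\[\int_s^{s_*}\frac{1-\gamma(x)}{x\gamma(x)}dx\sim b(s),\]
and its variance is at most $2\int_s^{s_*}x^{-1}\gamma(x)^{-2}dx=o(b(s)^2)$. Chebyshev's inequality now gives the result.

If the root has $D$ children, then $W(\rho)\leq p(s)$ has probability at most $\mu s$. Otherwise $B(s)=1+B_y(s)$ for a child $y$ with an infinite subtree. Since $\mu<\infty$, a union bound over the children completes the proof.
\end{proof}

\section{Exploration process estimates}\label{expl}

We construct the component of $u$ and run Prim's algorithm on it simultaneously. The use of labels on half-edges is borrowed from first passage percolation \cite{BHH}, and the use of clocks from \cite{JL}.

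Give each half-edge an independent uniform label and an independent exponential clock of rate one. At time $0$ the tree is $\{u\}$, and the half-edges of $u$ are \emph{active}. Select the active half-edge of least label, wait until the clock of another unpaired half-edge rings, and pair the two. If the second half-edge was active, we speak of a \emph{collision}. Otherwise its vertex is added to the tree, and the other half-edges of that vertex become active. Paired half-edges cease to be active, and the procedure is repeated for as long as active half-edges remain. An edge receives the label of whichever of its halves belongs to the vertex that was added first (for a loop, of the half with smaller index).

Given the labels, the pairing is uniform. Given the pairing, each edge receives a fresh label when one of its endpoints is first reached, and collisions only discard edges that do not leave the tree. Hence the edge labels are independent and uniform, and the tree is that of Prim's algorithm. We only run the procedure up to times $o(1)$, by which the clock of the possible extra vertex is unlikely to have rung, and so we ignore that vertex. Three further facts will be needed.

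First, let $N(t)$ be the number of vertices other than $u$ that have a clock ringing by time $t$, and let $A(t)$ be the total degree of these vertices and $u$. Until the exploration ends, these are exactly the vertices of the tree. For $t\in[n^{-1},s_*]$,
\begin{equation}\label{counts}
\EE N(t)\leq\mu nt,\qquad\EE A(t)\leq\mu+n\EE\left(D(1\wedge tD)\right)\leq Cn\phi(t).
\end{equation}
If $t\to0$ and $nt\to\infty$, then $nt/2\leq N(t)=o(n)$ with high probability. In that case, if $u$ is in the giant component, the exploration is still running at time $t$.

Second, given the history up to time $t$, the degrees of the vertices outside the tree are independent, with law proportional to $\PP(D=k)e^{-kt}$. Thus new vertices arrive at a rate of at least $n-1-N(t)$, and collisions occur at a rate of at most $A(t)$. A vertex that arrives at time $t$ brings $\xi_t$ new active half-edges, where
\begin{equation}\label{tilt}
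\PP(\xi_t=k)=\frac{\PP(\xi=k)e^{-kt}}{\EE(e^{-t\xi})}.
\end{equation}

Third, $\xi_t$ is stochastically dominated by $\xi$. We can therefore realise the growing tree as a subtree of $\mathcal{T}$, with $D$ children at the root and with the same labels. To do so, identify active half-edges with edges of $\mathcal{T}$, and give each new vertex the first $\xi_t$ of its children in $\mathcal{T}$ under a monotone coupling. When a vertex is added, its subtree in $\mathcal{T}$ is independent of the preceding history and of the time of arrival. We call this the \emph{dominating tree}.

We can now show that Lemma \ref{late} survives both collisions and the depletion of high degree vertices, up to times of order $s_n$.

\begin{lem}\label{level} Fix $\lambda\geq1$ and $\varepsilon>0$, and set $T:=\lambda s_n$. There is a constant $\lambda'$ and, for large $n$, an event $\Omega$ with $\PP(\Omega)\geq1-\varepsilon$, such that for all $s\in[\lambda's_n,s_*]$ and $t\leq T$,
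\[\PP\left(\Omega,\mbox{ and some edge added during $(t,T]$ is not $p(s)$-open}\right)\leq e^{-nt\psi(s)/32}.\]
\end{lem}
\begin{proof} Let $\Omega:=\{A(T)\leq\lambda_0n\phi(T)\}$, with $\lambda_0$ chosen using (\ref{counts}). We stop the exploration if $A$ exceeds this bound. Before then, new vertices arrive at rate at least $n/2$ when $n$ is large.

Let $S_0:=0$. When a vertex is added, increase $S$ by $\eta-1$, where $\eta$ is the number of its new active half-edges with label at most $p(s)$. At a collision, decrease $S$ by $2$. At all times, at least $S$ active half-edges have label at most $p(s)$. The event in question thus implies that $S\leq0$ at some time in $[t,T]$.

Put $\theta:=\phi(s)/2$, so that $\theta p(s)=s/2$. For $r\leq T$, (\ref{tilt}) and the Cauchy-Schwarz inequality give
\[1-\EE\left((1-s/2)^{\xi_r}\right)\geq\phi(s/2)-\EE\left((1\wedge s\xi)(1\wedge T\xi)\right)\geq\phi(s/2)-C\sqrt{\psi(s)\psi(T)}.\]
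By regular variation, the last term is at most $\psi(s)/8$ if $\lambda'$ is large. In view of (\ref{gain}), an arrival then multiplies $(1-\theta)^S$ by a factor with mean at most $1-\psi(s)/8$. A collision multiplies it by $(1-\theta)^{-2}\leq1+3\phi(s)$. The relative drift of $(1-\theta)^S$ is therefore at most
\[-\frac{n\psi(s)}{16}+3\lambda_0n\phi(T)\phi(s).\]
This is at most $-n\psi(s)/32$, provided that $96\lambda_0\phi(T)\leq\gamma(s)$. If $\tau>3$, the proviso holds for large $\lambda'$, because $\phi(T)\leq C\lambda s_n$ and $\gamma(s)\geq cs$. If $\tau\leq3$, it holds for large $n$, because $\phi(T)$ is polynomially small and $\gamma(s)\geq c/\log n$. So the stopped process $(1-\theta)^{S_r}e^{nr\psi(s)/32}$ is a supermartingale, and the maximal inequality applies.
\end{proof}

To pass from labels to lengths, we divide time into dyadic stages. Given $T=\lambda s_n$ and a constant $M$, define $t_j$ and $\sigma_j$ by
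\[t_j:=2^{-j}T,\qquad nt_{j+1}\psi(\sigma_j)=M(j+1),\qquad0\leq j\leq j_*,\]
where $j_*=O(\log n)$ is the last index for which there is a solution $\sigma_j\leq s_*$. (We use the same formula for $t_j$ when $j>j_*$.) Since $\psi(s)/s^2$ is non-increasing, for $M\geq\lambda$ we have
\begin{equation}\label{sigma}
\sigma_j\geq(2^jM/\lambda)^{1/2}s_n.
\end{equation}
Let $\mathcal{G}$ be the event that, for every $j\leq j_*$, all edges added during $(t_{j+1},T]$ are $p(\sigma_j)$-open. Let $L_j$ be the length of the longest descending $p(\sigma_j)$-open path in the tree at time $t_j$.

\begin{propn}\label{stages} Given $\lambda\geq1$ and $\varepsilon>0$, the constant $M$ can be chosen so that $\PP(\mathcal{G})\geq1-2\varepsilon$ for large $n$. Moreover,
\[\EE L_j\leq R(\sigma_j)+\frac{4\mu M(j+1)}{\gamma(\sigma_j)}.\]
\end{propn}
\begin{proof} By (\ref{sigma}), Lemma \ref{level} applies to every $\sigma_j$ when $M$ is large. It gives $\PP(\mathcal{G}^c)\leq\varepsilon+\sum_je^{-M(j+1)/32}$.

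Call a vertex other than $u$ \emph{tall} if a $p(\sigma_j)$-open path of length $R(\sigma_j)$ descends from it in the dominating tree. A path attaining $L_j$ contains at least $L_j-R(\sigma_j)$ tall vertices. By Lemma \ref{height}, each added vertex is tall with conditional probability at most $2\phi(\sigma_j)$. By (\ref{counts}), the expected number of tall vertices added by time $t_j$ is at most $2\mu nt_j\phi(\sigma_j)=4\mu M(j+1)/\gamma(\sigma_j)$.
\end{proof}

When $\tau>3$, the contributions of the stages decay geometrically in $j$.

\begin{cor}\label{tight} Suppose $\tau>3$, and fix $\lambda\geq1$. The height of the tree at time $\lambda s_n$, divided by $h(n)$, is tight. The number of its edges that are not $p_c$-open, multiplied by $s_n$, is also tight.
\end{cor}
\begin{proof} By the definition of $j_*$ and (\ref{counts}), $\EE N(t_{j_*+1})=O(\log n)$. The edges of a descending path are added in order, and so on $\mathcal{G}$ the height is at most $N(t_{j_*+1})+\sum_jL_j$. By (\ref{potter}) and (\ref{sigma}), $\gamma(\sigma_j)\geq c2^{cj}\gamma(s_n)$. Proposition \ref{stages} and (\ref{hn}) then show that this bound has expectation $O(h(n))$.

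On $\mathcal{G}$, an edge added during $(t_{j+1},t_j]$ that is not $p_c$-open comes from a half-edge activated by time $t_j$ with label in $(p_c,p(\sigma_j)]$. By (\ref{deriv}) and (\ref{potter}), $p(s)-p_c\leq C\gamma(s)$. The expected number of such half-edges is thus at most $Cnt_j\gamma(\sigma_j)\leq CM(j+1)/\sigma_j$. By (\ref{sigma}), the sum over $j$ is $O(1/s_n)$.
\end{proof}

The last result of the section says that, just after a vertex of high degree is reached, no single half-edge is likely to lead to a given target. By the \emph{history} we now mean the pairings made, their times, and the labels of the half-edges selected so far.

\begin{lem}\label{exit} Explore a configuration model with arbitrary fixed degrees and i.i.d.\ continuous labels. Stop when a given vertex $o$ of degree $k+1\geq2$ joins the tree. Let $e$ be an active half-edge, and $w$ a vertex outside the tree. Given the history, the probability that the minimal spanning tree path from the root to $w$ leaves the current tree through $e$ is at most $1/k$.
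\end{lem}
\begin{proof} Given the history, the unpaired half-edges are paired uniformly, and edges not touching the tree have i.i.d.\ labels. The labels of the active half-edges are independent, each conditioned to exceed the labels selected since it was activated. At least $k$ active half-edges belong to $o$, and their labels are unconditioned. Let $e'\neq e$ be one of these, and write $U,U'$ for the labels of $e,e'$. Then $U$ stochastically dominates $U'$.

The path leaves through $e$ precisely when Prim's algorithm from $w$ first enters the current tree through $e$. Until it enters, that algorithm runs as it would with the tree deleted. It enters at the first step at which an available edge to the tree has a smaller label than every other available edge. The event that it enters through $e$ is therefore preserved if $U$ is lowered or $U'$ is raised. So its conditional probability $F(U,U')$ is non-increasing in the first argument and non-decreasing in the second.

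Exchanging $e$ and $e'$ preserves the law of the pairing, and so the corresponding conditional probability for $e'$ is $F(U',U)$. By independence and stochastic domination, $\EE F(U,U')\leq\EE F(U',U)$. Hence each of $k$ half-edges of $o$ is at least as likely to be the exit as $e$ is. Since there is at most one exit, the result follows.
\end{proof}

\section{Proof of distance and commute time results}\label{proofs}

Both theorems are proved by locating a hub that the explorations from $u$ and $v$ each reach by a time of order $s_n$. As $u$ and $v$ are connected with probability tending to $\zeta^2$, and are then in the giant component with high probability, it is enough to bound $\PP$-probabilities on the event that they lie in the giant component. We write $d$ for the distance in $\mathcal{M}_n$.

For $\tau>3$, the hub is a \emph{cluster}, by which we mean a component of the graph of $p_c$-open edges. Let $Y(K)$ be the number of half-edges at vertices of a cluster $K$ that belong to edges that are not $p_c$-open. Let $K^*$ maximise $Y$, with ties broken by vertex index. Prim's algorithm from $u$ exhausts clusters one at a time, and we call them $K_1,K_2,\dots$, with $K_i=\emptyset$ once the algorithm has ended.

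\begin{lem}\label{hub} Suppose $\tau>3$ and $\varepsilon>0$. There are positive constants $\delta,\lambda,\lambda'$ such that the following holds for large $n$, with $N:=\lceil\lambda/s_n\rceil$. Outside an event of probability $\varepsilon$, if $u$ is in the giant component, then
\[Y(K^*)\geq\delta ns_n,\qquad K^*\in\{K_1,\dots,K_N\},\qquad\sum_{i\leq N}|K_i|\leq\lambda'ns_n.\]
\end{lem}
\begin{proof} By (P), the cluster $K_i$ is contained in the $p_c$-open cluster below its first vertex in the dominating tree. Lemma \ref{size} therefore gives
\begin{equation}\label{ki}
\EE\left(1\wedge\psi(s)|K_i|\right)\leq Cs,\qquad i\geq1,\ s\in(0,1].
\end{equation}
(For $i=1$, sum over the children of the root.)

Suppose that $u$ is in the giant component. With high probability, at least $ns_n/2$ vertices are added by time $s_n$. By Corollary \ref{tight}, outside an event of small probability they belong to the first $\lambda_0/s_n$ clusters, for a suitable constant $\lambda_0$. If every cluster has size at most $1/\psi(\lambda_1s_n)$, it follows that
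\[\sum_{i\leq\lambda_0/s_n}\left(1\wedge\psi(\lambda_1s_n)|K_i|\right)\geq\tfrac12ns_n\psi(\lambda_1s_n)\to\tfrac12\lambda_1^\alpha.\]
By (\ref{ki}), the sum has mean at most $C\lambda_0\lambda_1$. Since $\alpha>1$, this is unlikely when $\lambda_1$ is large, and so some cluster has size at least a constant multiple of $ns_n$. Next, given $G_n$, reveal the cluster $K$ of a fixed vertex one edge at a time. At least $|K|-1$ edges are examined, and each that is not $p_c$-open contributes to $Y(K)$. By a Chernoff bound and a union bound, with high probability $Y(K)\geq c|K|$ for every cluster with $|K|\geq(\log n)^2$. This proves the first assertion.

Now condition on the degrees and on the $p_c$-open edges, together with their half-edges and labels. The other half-edges are paired uniformly, and the resulting edges have i.i.d.\ labels in $(p_c,1]$. Contracting the clusters thus gives a configuration model with degrees $Y(K)$, and Prim's algorithm on it visits $K_1,K_2,\dots$ in order. Each new cluster is chosen from those remaining with probability proportional to $Y$. The total degree is at most $2\mu n$ with high probability. When this bound and the first assertion hold, the conditional probability that $K_N\neq\emptyset$ and $K^*\notin\{K_1,\dots,K_N\}$ is at most $(1-\delta s_n/(2\mu))^{N-1}$, which is small for large $\lambda$.

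Finally, by (\ref{ki}), the probability that $\sum_{i\leq N}|K_i|\geq1/\psi(s_n/\lambda_2)$ is at most $C\lambda/\lambda_2$. This proves the third assertion. It also shows that $K_N\neq\emptyset$ when $u$ is in the giant component, which completes the proof of the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}] Let $o$ be the vertex of least index in $K^*$. On the event described in Lemma \ref{hub}, with high probability $o$ is added by time $(2\lambda'+1)s_n$. By Corollary \ref{tight}, $d(u,o)/h(n)$ is tight on the event that $u$ is in the giant component. The same applies to $v$, and $H_n\leq d(u,o)+d(v,o)$. This proves the upper bound.

For the lower bound, let $X$ be the number of half-edges at vertices of $K_1\cup\dots\cup K_N$ that are within distance $r$ of $u$ in $\mathcal{M}_n$. Such a vertex is at most $r$ generations below the first vertex of its cluster, along a $p_c$-open path of the dominating tree. Every generation of the critical tree has mean size one and $\EE\xi<\infty$, so $\EE X\leq CN(r+1)$.

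Apply Lemma \ref{exit} to the contracted model of the previous proof, stopped when $K^*$ is added. On the event described in Lemma \ref{hub}, the tree then contains $o(n)$ vertices of $G_n$, and so with high probability it does not contain $v$. If $H_n\leq r$, the path $[u,v]$ must leave it through one of the half-edges counted by $X$, and which active half-edges these are is determined by the history and the conditioning. Hence
\[\PP(H_n\leq r)\leq\varepsilon+o(1)+\frac{CN(r+1)}{\delta ns_n-1}\leq\varepsilon+o(1)+\frac{C\lambda(r+1)}{\delta ns_n^2}.\]
By (\ref{hn}), the last term is small when $r$ is a small multiple of $h(n)$.

Since $\EE(D^2)<\infty$, the probability that $G_n$ is simple is bounded away from zero \cite{J}, and the final claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}] Let $o$ be the vertex of largest degree, with ties broken by index, and note that $s_nD_o$ is tight in $(0,\infty)$. Given $\varepsilon>0$, choose $\lambda$ so that a clock of $o$ rings by time $T=\lambda s_n$ with probability at least $1-\varepsilon$, and take $M$ from Proposition \ref{stages}. Set $J:=\lceil2\log_2\log n\rceil$ and $t:=t_{J+1}$. Then
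\begin{equation}\label{early}
\phi(t)=o(\psi(s_n)),\qquad nt\phi(t)\to0,\qquad2b(\sigma_J)\sim h(n).
\end{equation}
Let $\mathcal{E}$ be the event that $u$ is in the giant component, $\mathcal{G}$ occurs, and $o$ is added during $(t,T]$. The probability that $u$ is in the giant component and $\mathcal{E}$ fails is at most $3\varepsilon+o(1)$. Let $x$ be the new endpoint of the last edge added by time $t$ that is not $p(\sigma_J)$-open, with $x=u$ if there is none. By (P), on $\mathcal{E}$ every vertex added during $(t,T]$ descends from $x$.

We first find $d(u,x)$. By (\ref{tilt}), the total variation distance between $\xi_r$ and $\xi$ is at most $\phi(t)$ for $r\leq t$. By (\ref{counts}), the expected number of collisions by time $t$ is at most $Cnt\phi(t)$. So, by (\ref{early}), the exploration can be coupled to agree with Prim's algorithm on $\mathcal{T}$ up to time $t$, with high probability. On $\mathcal{E}$, at least $nt/2$ steps have been made by then, with high probability, and $nt\psi(\sigma_J)=M(J+1)\to\infty$. Lemma \ref{late} thus shows that, with high probability on $\mathcal{E}$, the tree $\mathcal{T}$ is infinite and $d(u,x)=B(\sigma_J)$. By Proposition \ref{backbone},
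\begin{equation}\label{half}
d(u,x)=\left(\tfrac12+o(1)\right)h(n)\quad\mbox{with high probability on }\mathcal{E}.
\end{equation}

On $\mathcal{E}$ we have $d(x,o)\leq\sum_{j\leq J}L_j$. By Proposition \ref{stages}, (\ref{potter}) and (\ref{hn}), this sum has mean $O((\log\log n)^2/\gamma(s_n))=o(h(n))$. The same estimates apply to $v$. Since $\varepsilon$ is arbitrary, we conclude that $H_n\leq(1+o(1))h(n)$ with high $\mathbb{P}$-probability.

For the lower bound, condition on the degrees, and apply Lemma \ref{exit} at the time when $o$ is added. With high probability on $\mathcal{E}$, the vertex $v$ is not yet in the tree. If moreover $v$ is connected to $u$ and $x\notin[u,v]$, then $[u,v]$ leaves the tree through a half-edge that was activated by time $t$. The conditional probability of this is at most $A(t)/(D_o-1)$. By (\ref{counts}) and (\ref{early}),
\[\EE A(t)=o(n\psi(s_n))=o(1/s_n),\]
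and so this ratio tends to zero in probability. As $v$ is uniform and independent of $\mathcal{E}$ and $x$, it also follows that, with high probability on $\mathcal{E}$, all but $o(n)$ vertices $w$ of the giant component satisfy $x\in[u,w]$.

Fix $\varepsilon'>0$. By (\ref{half}), and since $\varepsilon$ is arbitrary, the following holds with high $\mathbb{P}$-probability. There is a vertex $x\in[u,v]$ with $d(u,x)\geq(\frac12-\varepsilon')h(n)$, such that $\{w:x\in[u,w]\}$ contains more than half of the component. By symmetry, there is also such a vertex $y$ with the roles of $u$ and $v$ exchanged. If $y$ came strictly before $x$ on the path from $u$ to $v$, the sets $\{w:x\in[u,w]\}$ and $\{w:y\in[v,w]\}$ would be disjoint, which is impossible. Therefore $H_n\geq d(u,x)+d(y,v)\geq(1-2\varepsilon')h(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{walk}] The commute time between two vertices of a finite connected graph is twice the number of edges multiplied by the effective resistance between them \cite{CRRST}. Here these quantities are $(\zeta+o(1))n$ and $H_n$, and so the result follows from Theorems \ref{poly} and \ref{log}.
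\end{proof}

\section{Distances in the absence of multiple edges}\label{simple}

In this section the graph is the Chung-Lu graph, and $\tau\in(2,3)$. We show that the central part of $[u,v]$ is confined to a barely supercritical subgraph, in which all paths between its ends are long. The relevant percolation threshold is of order $n^{-(3-\tau)/2}$, as found in \cite{BDH}, and the logarithmic change of variables below resembles that used for uniformly grown random graphs in \cite{BJR}. Set
\[a:=\frac{1}{\tau-1}\in\left(\tfrac12,1\right),\qquad m:=n^{\frac{3-\tau}{2}},\qquad f_i:=i^{-1/2},\qquad k(z):=e^{z/2}\min\{1,e^{-az}\}.\]
Then $k\leq1$, the integral $I:=\int_{\mathbb{R}}k(z)dz$ is finite, and $\kappa_{ij}=mf_if_jk(\log(ij/m^2))$.

For $\lambda\in[1,2]$, call an edge $\lambda$-\emph{short} if its label is at most $\lambda/(mI)$. Distinct vertices $i,j$ are joined by such an edge with probability $q_{ij}:=\lambda\kappa_{ij}/(mI)$, and we put $q_{ii}:=0$. Since $\kappa_{ij}f_j$ decreases in $j$, comparison with an integral gives $\sum_jq_{ij}f_j\leq\lambda f_i$. Together with $q_{ij}\leq\lambda I^{-1}f_if_j$, this shows that the powers of the matrix $q$ satisfy
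\begin{equation}\label{powers}
(q^l)_{ij}\leq I^{-1}\lambda^lf_if_j,\qquad l\geq1.
\end{equation}
Fix a small $\delta>0$, and call a vertex $i$ \emph{heavy} if $i\leq m^{1-\delta}$.

\begin{lem}\label{heavy} If $\delta$ is small enough, there is a constant $C_1$ such that, with high probability, all the heavy vertices are connected to one another by paths of $(1+C_1/(\log n)^2)$-short edges.
\end{lem}
\begin{proof} Let $\varepsilon:=(1-a)\delta/4$, $K:=\varepsilon\log m$, and $S:=\{i:|\log(i/m)|\leq K\}$. We first estimate the largest eigenvalue $\varrho$ of the restriction of $q$ to $S$, using the test vector $f_ig(\log(i/m))$, where $g(x):=(K-|x|)_+$. Its squared norm and its quadratic form are Riemann sums with polynomially small mesh. They differ by $o(1)$ from $\int g^2=2K^3/3$ and from
\[\frac{\lambda}{I}\iint k(x+y)g(x)g(y)\,dx\,dy\geq\lambda\int g^2-\frac{\lambda K}{I}\int z^2k(z)\,dz,\]
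respectively. The inequality holds because $g$ is even and $\int(g(x)-g(x-z))^2dx\leq2Kz^2$. We can thus choose $\lambda=1+C/K^2$ so that $\varrho\geq1+K^{-2}$. By (\ref{powers}), we also have $\varrho\leq2$.

Let $\varphi$ be the corresponding positive eigenvector, normalised to have maximum one. For distinct $i,j\in S$, we have $cm^{-1-2\varepsilon}\leq q_{ij}\leq Cm^{-1}$. The eigenvalue equation at the maximum gives $\sum_j\varphi_j\geq cm$, and then at any $i\in S$ it gives $\varphi_i\geq cm^{-2\varepsilon}$. Put $\theta_i:=m^{-\varepsilon}\varphi_i$. If $V\subseteq S$ has at most $m^{1-3\varepsilon}$ elements and $n$ is large, then
\[\sum_{j\in S\setminus V}q_{ij}\theta_j\geq\varrho\theta_i-Cm^{-4\varepsilon}\geq\left(1+\tfrac12K^{-2}\right)\theta_i\geq-\log(1-\theta_i).\]
Hence $\prod_{j\in S\setminus V}(1-q_{ij}\theta_j)\leq1-\theta_i$. Starting from a set $V_0\subseteq S$, explore the $\lambda$-short edges within $S$, one vertex at a time. The product of $1-\theta_j$ over the vertices found but not yet explored is then a supermartingale, until more than $m^{1-3\varepsilon}$ vertices have been found. The exploration therefore dies out before that point with probability at most $\exp(-c|V_0|m^{-3\varepsilon})$.

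Now let $i$ be heavy. Then $\kappa_{ij}=1$ for all $j\in[\frac12m^{1+\delta},m^{1+\delta}]$, and so, by a Chernoff bound, $i$ has $\lambda$-short edges to at least $cm^\delta$ such vertices. Each vertex in $[\frac12m,m]$ has a $\lambda$-short edge to one of these independently, with probability at least $cm^{-1+(1-a)\delta}$. This provides a set $V_0$ of size at least $cm^{4\varepsilon}$, without any edge within $S$ being examined. All the failure probabilities are smaller than any power of $n$. So, with high probability, the $\lambda$-short component of every heavy vertex contains at least $m^{1-3\varepsilon}$ vertices of $S$.

Finally, increase $\lambda$ by $K^{-2}$. Two such components remain separate with conditional probability at most $\exp(-cK^{-2}m^{1-8\varepsilon})$, and a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cl}] We may assume that $u$ and $v$ are not heavy. Put $N:=\lceil\sqrt{n}\,m^{3\delta-1}\rceil$. Since $1-a=a(\tau-2)$ and $a>\frac12$, we can take $\delta$ small enough that, for some $c_0\in(0,\frac14)$ and large $n$,
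\begin{equation}\label{small}
Nn^{a-1}\log n\leq n^{-2c_0}.
\end{equation}
Run Prim's algorithm from $u$, and declare success when it adds a heavy vertex. Abandon the run after $N$ steps, or if no edge of label at most $1-1/\log n$ is available. Write $A$ for the resulting tree. If this run succeeds and $v\notin A$, do the same from $v$ to obtain a tree $B$, abandoning also if the second run enters $A$.

Give absent edges the label $\infty$, so that the labels of all pairs are independent, with density $\kappa_{ij}$ on $[0,1]$. Given the edges added so far and their labels, the other labels remain independent, each conditioned to exceed some threshold. For a vertex $i$ of the current tree, the threshold of $\{i,j\}$ is the same for all $j$ that neither run has visited, and in the second run it is no smaller for $j\in A$. Given also that the next edge starts at $i$ and has label $x\leq1-1/\log n$, its other endpoint is $j$ with probability proportional to $\kappa_{ij}/(1-x\kappa_{ij})$, among those $j$ whose threshold is below $x$.

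We have $\sum_j\kappa_{ij}\leq Cw_i$, and the unvisited vertices alone contribute at least $w_i/4$ to this sum. The next vertex is therefore $j$ with probability at most $4w_jn^{-1}\log n$. If $j$ is heavy and $i$ is not, then $\kappa_{ij}\geq m^{-\delta}w_i/\sqrt{n}$. So the next vertex is heavy with probability at least $cm^{1-2\delta}/(\sqrt{n}\log n)$.

The last bound shows that, with high probability, neither run is abandoned for reaching $N$ steps. Write $f(A):=\sum_{j\in A}f_j$. Since $\sum_jw_jf_j\leq Cn^a$, the previous bound and (\ref{small}) give $\EE f(A)\leq Cn^{-2c_0}$, and likewise for $B$. Hence $f(A),f(B)\leq n^{-c_0}$ with high probability. As $w_j\leq n^af_j$, the conditional probability that the second run enters $A$ is at most $4Nn^{a-1}f(A)\log n$, which then tends to zero. Moreover, $v\notin A$ with high probability. Lastly, with high $\mathbb{P}$-probability the graph distance from $u$ to $v$ is $O(\log\log n)$ (see \cite{CL} and \cite[Chapter 6]{H}), and so some path between them has all its labels below $1-1/\log n$. In that case the first run has an admissible edge available until it reaches $v$, and the second until it reaches $A$.

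Thus, with high $\mathbb{P}$-probability, $A$ and $B$ are disjoint subtrees of $\mathcal{M}_n$, each containing a heavy vertex. Let $\lambda:=1+C_1/(\log n)^2$. By Lemma \ref{heavy} and the minimality of $\mathcal{M}_n$, the path in $\mathcal{M}_n$ between these heavy vertices consists of $\lambda$-short edges. It contains the unique shortest path from $A$ to $B$ in $\mathcal{M}_n$, which is also part of $[u,v]$.

Given two successful runs, each pair that is not an edge of $A$ or $B$ is $\lambda$-short independently, with probability at most $q_{ij}$. By (\ref{powers}), the conditional expected number of paths from $A$ to $B$ made of at most $l$ such short edges is bounded by $Cl\lambda^lf(A)f(B)$. For $l=c(\log n)^3$ with $c$ small enough, we have $\lambda^l\leq n^{c_0}$. The bound then tends to zero, and so $H_n>l$ with high $\mathbb{P}$-probability.
\end{proof}

\end{document}
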